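# Kostant's theorems for periodic contractions and the index conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\vartheta$ be an automorphism of finite order of a semisimple Lie algebra $\mathfrak g$. Yakimova proved that $\tilde{\mathfrak g}=\mathfrak g_0\ltimes\mathfrak g_{(\infty)}$ has the codim-2 property and that the Poisson centres of $\tilde{\mathfrak g}$ and $\mathfrak g_{(\infty)}$ are polynomial. We prove that $S(\tilde{\mathfrak g})$ and $U(\tilde{\mathfrak g})$ are free over their centres, and that the codim-3 property holds outside twisted type $A_{2k}$. We also compute the generic stabiliser dimension on every fibre of $\tilde{\mathfrak g}^*\to\mathfrak g_0^*$. This proves the Panyushev–Yakimova conjecture $\operatorname{ind}\mathfrak g_{(0)}=\operatorname{rk}\mathfrak g$ for all $\vartheta$. Finally, we prove Yakimova's conjecture that $\mathscr Z(\mathfrak g,\vartheta)$ is maximal Poisson-commutative when $\mathfrak g_0$ is abelian.

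## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic zero. Let $\mathfrak g$ be semisimple, with adjoint group $G$. Let $\vartheta\in\operatorname{Aut}\mathfrak g$ have order $m\ge1$, let $\zeta$ be a primitive $m$-th root of unity, and let $\mathfrak g_i$ be the $\zeta^i$-eigenspace of $\vartheta$. Put $l=\operatorname{rk}\mathfrak g$ and $r=\operatorname{rk}\mathfrak g_0$.

Write $[\,,]=[\,,]_0+[\,,]_\infty$. Here, for $0\le i,j<m$, the first summand keeps the brackets $[\mathfrak g_i,\mathfrak g_j]$ with $i+j<m$ and the second keeps the others. The brackets $[\,,]_0+\lambda[\,,]_\infty$ define Lie algebras $\mathfrak g_{(\lambda)}$ for $\lambda\in\mathbb P^1$. Let $\mathcal Z_\lambda\subset S(\mathfrak g)$ be their Poisson centres.

Put $\tilde{\mathfrak g}=\mathfrak g_0\ltimes\mathfrak g_{(\infty)}$, and let $\mathfrak g_0^{\rm ab}$ be the copy of $\mathfrak g_0$ inside $\mathfrak g_{(\infty)}$. A Lie algebra $\mathfrak q$ has the *codim-$k$ property* if the non-regular elements of $\mathfrak q^*$ have codimension at least $k$.

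Let $\mathscr Z=\mathscr Z(\mathfrak g,\vartheta)$ be generated by all $\mathcal Z_\lambda$ with $\operatorname{ind}\mathfrak g_{(\lambda)}=l$. Let $\tilde{\mathscr Z}$ be generated by $\mathscr Z$ and $S(\mathfrak g_0)^{\mathfrak g_0}$. Both are Poisson-commutative subalgebras of $S(\mathfrak g)^{\mathfrak g_0}$ [PY3].

Give $\mathfrak g_i$ weight $i$ for $0\le i<m$. A set of basic invariants of $\mathfrak g$ is a *good generating system* (g.g.s.) if its components of top weight are algebraically independent.

### Previous results

**Invariants.** Yakimova [Y, 4.4–4.7] proved that $\tilde{\mathfrak g}$ has index $l+r$ and the codim-2 property. She also proved that $S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}$, $\mathcal Z_\infty^{\mathfrak g_0}$ and $\mathcal Z_\infty$ are polynomial rings. This extended [P3].

**Freeness.** Kostant's freeness theorem was known for Takiff algebras [EF], and there are partial results for involutions in [P1]. A related flatness theorem for Iwahori subalgebras of untwisted loop algebras is in [BKV]. The untwisted setting corresponds to inner $\vartheta$, for which $\mathcal Z_\infty=S(\mathfrak g_0)$.

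**Index.** Panyushev and Yakimova conjectured that $\operatorname{ind}\mathfrak g_{(0)}=l$ always holds [PY4, Conjecture 3.1]. The known cases [P2, P3, PY4, Y] include:

- $m\le3$;
- $\mathfrak{so}_N$ and $G_2$;
- inner automorphisms of $\mathfrak{sl}_N$, and automorphisms of odd order of $\mathfrak{sp}_{2N}$;
- gradings for which $\mathfrak g_0$ is abelian or $\mathfrak g_1$ contains a regular element.

The equality is still a hypothesis in [PY5].

**Maximality.** Maximality of $\tilde{\mathscr Z}$ was known for involutions with a g.g.s. [PY1], and when $\mathfrak g_0$ is a Cartan subalgebra of $\mathfrak g$ [PY2]. It is conjectured in [Y, §3.4] for all abelian $\mathfrak g_0$.

### New results

**Theorem A.** *Let $\vartheta$ be any automorphism of finite order.*

1. *For every $\eta\in\mathfrak g_0^*$,*
$$\min\{\dim\tilde{\mathfrak g}^{\xi}:\ \xi\in\tilde{\mathfrak g}^*,\ \xi|_{\mathfrak g_0^{\rm ab}}=\eta\}=\dim\mathfrak g_0^\eta+l .$$
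2. *If no power of $\vartheta$ induces an outer automorphism of a simple ideal of type $A_{2k}$, then $\tilde{\mathfrak g}$ has the codim-3 property. This hypothesis cannot be dropped.*
3. *$S(\tilde{\mathfrak g})$ is a free module over the polynomial ring $S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}$, and $U(\tilde{\mathfrak g})$ is free over its centre. Also, $S(\mathfrak g_{(\infty)})$ is free over $\mathcal Z_\infty^{\mathfrak g_0}$.*

**Corollary B.** *For every $\vartheta$, we have $\operatorname{ind}\mathfrak g_{(0)}=\operatorname{rk}\mathfrak g$.*

Both statements extend to reductive $\mathfrak g$, because the centre splits off from all the algebras involved. For $\vartheta=\mathrm{id}$, Theorem A(1) is Elashvili's conjecture $\operatorname{ind}\mathfrak g^\eta=l$. That statement is known (see [CM1]), but the proof here needs no case analysis.

**Theorem C.** *Put $b=\frac12(\dim\mathfrak g-\dim\mathfrak g_0+l+r)$.*

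1. *For every $\vartheta$, we have $\operatorname{trdeg}\tilde{\mathscr Z}=b$. The algebra $\tilde{\mathscr Z}$ lies in a unique maximal Poisson-commutative subalgebra of $S(\mathfrak g)^{\mathfrak g_0}$, which is a finite $\tilde{\mathscr Z}$-module.*
2. *Suppose that $\vartheta$ admits a g.g.s. and that $\mathfrak g_0$ contains no non-zero ideal of $\mathfrak g$. Then $\tilde{\mathscr Z}$ is itself maximal in $S(\mathfrak g)^{\mathfrak g_0}$, and it is a polynomial ring in $b-l$ variables over $\mathcal Z_0$.*
3. *If $\mathfrak g_0$ is abelian, then $\mathscr Z(\mathfrak g,\vartheta)$ is a maximal Poisson-commutative subalgebra of $S(\mathfrak g)$.*

The main tool is Lemma 3.1, which says that the Kirillov–Kostant form of an isospectral family has no poles. It is a version of the Borel-reduction argument in Ginzburg's proof that the global nilpotent cone is isotropic [Gi]. The use of generic lifts of $\eta$ to the loop algebra is inspired by Kazhdan and Lusztig [KL].

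## 2. The loop model

We identify $\mathfrak g$ and $\mathfrak g_0$ with their duals by the Killing form $\langle\,,\rangle$ of $\mathfrak g$. Let $G_0\subset G$ be the connected subgroup with Lie algebra $\mathfrak g_0$. Put
$$n=\tfrac12(\dim\mathfrak g-l),\qquad n_0=\tfrac12(\dim\mathfrak g_0-r),$$
so that $b=\dim\mathfrak g-n-n_0$.

Choose basic invariants $F_1,\dots,F_r$ of $\mathfrak g_0$. Choose basic invariants $H_1,\dots,H_l$ of $\mathfrak g$ such that $\vartheta H_j=\zeta^{\rho_j}H_j$ with $1\le\rho_j\le m$. Put $d_j=\deg H_j$, so that $\sum d_j=n+l$. We use the following known facts.

**(F1)** [Ko] A reductive Lie algebra has the codim-3 property. The differentials of its basic invariants are independent exactly at the regular elements. Each fibre of its adjoint quotient is a finite union of orbits.

**(F2)** The subalgebra $\mathfrak g_0$ is reductive in $\mathfrak g$ and contains regular semisimple elements of $\mathfrak g$. Exactly $r$ of the $\rho_j$ equal $m$ (see [Y, Lemma 3.4]). We take these to be $\rho_1,\dots,\rho_r$.

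**(F3)** Homogeneous polynomials $f_1,\dots,f_k$ of positive degree form a regular sequence if and only if their zero set has codimension $k$. Equivalently, they are algebraically independent and the polynomial ring is free over $\Bbbk[f_1,\dots,f_k]$. This property passes to subsets.

Let $L_i=\mathfrak g_{-i}u^i$ and $L=\bigoplus_{i\in\mathbb Z}L_i\subset\mathfrak g[u^{\pm1}]$, and put $t=u^m$. The elements of $L$ are characterised by $x(\zeta u)=\vartheta^{-1}x(u)$. By the definitions,
$$\tilde{\mathfrak g}=L_{\ge0}/L_{>m},\qquad \mathfrak g_{(\infty)}=L_{\ge1}/L_{>m},\qquad \mathfrak g_0^{\rm ab}=L_m .$$
The quotient $L_{\ge0}/L_{\ge m}$ is the algebra $\mathfrak g_{(0)}$ attached to $\vartheta^{-1}$.

The coefficient of $t$ in $\langle x,y\rangle$ is a non-degenerate invariant form on $\tilde{\mathfrak g}$. So we identify both $\tilde{\mathfrak g}$ and $\tilde{\mathfrak g}^*$ with
$$V=L_0\oplus\dots\oplus L_m=\{x=x_0+x_1u+\dots+x_mu^m\}.$$
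Stabilisers become centralisers in $\tilde{\mathfrak g}$, and restriction to $\mathfrak g_0^{\rm ab}$ becomes $x\mapsto x_0$. Put $V_\eta=\{x\in V:x_0=\eta\}$. In particular, $V_0=L_1\oplus\dots\oplus L_m$.

Define polynomials on $V$ by
$$H_j(x(u))=\sum_i C_{j,i}(x)\,u^i,\qquad P_j=C_{j,\rho_j}.$$
Only exponents $i\equiv\rho_j\pmod m$ with $0\le i\le md_j$ occur. We regard $F_k$ as the function $F_k(x_0)$ on $V$. The $F_k$ and $P_j$ are $\tilde{\mathfrak g}$-invariant, because truncation modulo $u^{m+1}$ does not affect them.

## 3. Isospectral families

Fix a Borel subgroup $B\subset G$, with Lie algebra $\mathfrak b$ and nilradical $\mathfrak u$. Let $E\supset\Bbbk$ be a field with two $\Bbbk$-derivations $D,D'$. They act on $\mathfrak g(E)=\mathfrak g\otimes E$ through the second factor. Call $x\in\mathfrak g(E)$ *isospectral* if $D$ and $D'$ annihilate every $H_j(x)$.

Extend $D,D'$ to $\bar E$. Their common field of constants $C\subset\bar E$ is algebraically closed. An isospectral $x$ lies over a $C$-point of $\mathfrak g/\!\!/G$. By (F1), applied over $C$,
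$$x=gc\quad\text{for some } g\in G(\bar E),\ c\in\mathfrak b(C). \tag{1}$$

For any $g\in G(\bar E)$, define $a,a'\in\mathfrak g(\bar E)$ by $\operatorname{ad}a=(Dg)g^{-1}$ and $\operatorname{ad}a'=(D'g)g^{-1}$. Then
$$D(gy)=[a,gy]+g\,Dy,$$
and likewise for $D'$. By (1), the linear equations $Dx=[v,x]$ and $D'x=[v',x]$ are solvable over $\bar E$, hence over $E$. Put
$$\omega(x)=\langle x,[v,v']\rangle=\langle v,D'x\rangle=-\langle v',Dx\rangle\in E .$$
This does not depend on the choice of $v,v'$. It is the Kirillov–Kostant form evaluated on $Dx$ and $D'x$.

If $x=gy$, then $g^{-1}(v-a)$ and $g^{-1}(v'-a')$ solve the corresponding equations for $y$. Expanding $\omega(y)=\langle x,[v-a,v'-a']\rangle$ gives
$$\omega(x)=\omega(y)+\langle a,D'x\rangle-\langle a',Dx\rangle-\langle x,[a,a']\rangle. \tag{2}$$

**Lemma 3.1.** *Let $x\in\mathfrak g(E)$ be isospectral.*

(a) *If $x\in\mathfrak b(E)$, then $\omega(x)=0$.*

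(b) *Let $R\supset\Bbbk$ be a discrete valuation ring with fraction field $E$, stable under $D,D'$. Suppose that $x\in\mathfrak g(R)$ and that $x$ lies in a Borel subalgebra defined over $E$. Then $\omega(x)\in R$. If $D,D'$ also preserve the maximal ideal, then the residue of $\omega(x)$ is $\omega(\bar x)$, where $\bar x$ is the residue of $x$.*

*Proof.* (a) This is the classical isotropy of the intersection of an orbit with $\mathfrak b$. The image of $x$ in $\mathfrak b/\mathfrak u$ has coordinates algebraic over the $H_j(x)$, so it is constant. Hence $Dx,D'x\in\mathfrak u(E)$.

For $g\in B(\bar E)$ we have $a,a'\in\mathfrak b(\bar E)$, so the last three terms of (2) vanish. Thus $\omega$ is $B(\bar E)$-invariant on the isospectral elements of $\mathfrak b(\bar E)$. It is also $G(\Bbbk)$-invariant.

In (1), use the Bruhat decomposition to write $g=b_1wb_2$ with $b_i\in B(\bar E)$ and $w\in G(\Bbbk)$. Then
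$$\omega(x)=\omega(b_1^{-1}x)=\omega(wb_2c)=\omega(b_2c)=\omega(c)=0.$$

(b) The variety $G/B$ is proper, and $G\to G/B$ is Zariski locally trivial. Hence $G(R)\to(G/B)(E)$ is surjective. So $x=gy$ with $g\in G(R)$ and $y\in\mathfrak b(R)$. Now $a,a'\in\mathfrak g(R)$, and $\omega(y)=0$ by (a). Formula (2) gives $\omega(x)\in R$. Applying the same formula to $\bar x=\bar g\bar y$ gives the last claim. ∎

## 4. Proof of Theorem A(1) and Corollary B

Fix $\eta\in\mathfrak g_0$. Consider the infinite series
$$x=\eta+\sum_{i\ge1}x_iu^i,$$
in which the coordinates of all the $x_i\in\mathfrak g_{-i}$ are independent indeterminates. Let $\mathbb F$ be an algebraic closure of the field they generate over $\Bbbk$. Put
$$\mathcal O=\mathbb F[[t]],\quad K=\mathbb F((t)),\quad \mathfrak p=\prod_{i\ge0}L_i\otimes\mathbb F,\quad \mathfrak n=\prod_{i\ge1}L_i\otimes\mathbb F,\quad \mathcal L=\mathfrak p[t^{-1}].$$
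The Killing form is $K$-valued on $\mathcal L$, and $t^{-1}\langle\,,\rangle$ is a perfect pairing $\mathfrak p\times\mathfrak n\to\mathcal O$.

We have $\mathcal L\otimes_K\mathbb F((u))=\mathfrak g(\mathbb F((u)))$. The element $x$ is regular semisimple in this algebra. Indeed, evaluation at $u=1$ maps $V_\eta$ onto $\mathfrak g$, so the discriminant of $x$ has a non-zero specialisation. Therefore $M=[\mathcal L,x]$ has $K$-codimension $l$ in $\mathcal L$, and $M^\perp=\ker\operatorname{ad}x$.

**Proposition 4.1.** $\mathfrak n\cap M\subset[\mathfrak p,x]$.

*Proof.* Let $y=[v,x]$ and $y'=[v',x]$ belong to $\mathfrak n\cap M$. The coordinates of the $x_i$ form a transcendence basis of $\mathbb F$. So there are $\Bbbk$-derivations $D,D'$ of $\mathbb F$ which, acting coefficientwise on series, satisfy
$$Dx=y,\qquad D'x=y'.$$
Since $DH_j(x)=d_xH_j([v,x])=0$, and likewise for $D'$, the element $x$ is isospectral.

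By Puiseux's theorem, $x$ lies in a Borel subalgebra defined over $\mathbb F((u^{1/d}))$ for some $d$. Apply Lemma 3.1(b) with $R=\mathbb F[[u^{1/d}]]$. The residue of $x$ is the constant $\eta$, and $\omega(\eta)=0$. Hence
$$\langle v,y'\rangle=\omega(x)\in u^{1/d}R\cap K=t\mathcal O .$$

Fix $y$ and let $y'$ vary. Then $t^{-1}\langle v,\cdot\rangle$ is an $\mathcal O$-valued linear form on $\mathfrak n\cap M$. This submodule is a direct summand of $\mathfrak n$, because the quotient is torsion-free. So the form extends to $\mathfrak n$, and the extension equals $t^{-1}\langle p,\cdot\rangle$ for some $p\in\mathfrak p$. Since $\mathfrak n\cap M$ spans $M$ over $K$, we get $v-p\in M^\perp=\ker\operatorname{ad}x$. Thus $y=[p,x]$. ∎

The truncation of $x$ is a generic point of $V_\eta$, and $\tilde{\mathfrak g}\otimes\mathbb F=\mathfrak p/t\mathfrak n$. The kernel and cokernel of $\operatorname{ad}x$ on this space have the same dimension. So the minimum in Theorem A(1) equals
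$$\dim_{\mathbb F}\mathfrak p/Q,\qquad\text{where } Q=[\mathfrak p,x]+t\mathfrak n .$$
The image of $Q$ in $\mathfrak p/\mathfrak n=\mathfrak g_0(\mathbb F)$ is $[\mathfrak g_0(\mathbb F),\eta]$, which has codimension $\dim\mathfrak g_0^\eta$. By Proposition 4.1,
$$Q\cap\mathfrak n=(\mathfrak n\cap M)+t\mathfrak n .$$
This has codimension $l$ in $\mathfrak n$, since $\mathfrak n/(\mathfrak n\cap M)$ is a free $\mathcal O$-module of rank $l$. Adding the two codimensions proves Theorem A(1). ∎

**Proof of Corollary B.** Take $\eta=0$. Then $V_0=(\tilde{\mathfrak g}/L_m)^*$. For $x\in V_0$, the stabiliser $\tilde{\mathfrak g}^x$ is the preimage of the stabiliser in $\tilde{\mathfrak g}/L_m$. Hence
$$\operatorname{ind}(\tilde{\mathfrak g}/L_m)=(\dim\mathfrak g_0+l)-\dim L_m=l.$$
Now replace $\vartheta$ by $\vartheta^{-1}$. ∎

*Remark.* Let $m=1$. Then $v_0+v_1u$ centralises $\eta+x_1u$ if and only if $v_0\in\mathfrak g^\eta$ and $[v_0,x_1]+[v_1,\eta]=0$. The second equation is solvable in $v_1$ exactly when $v_0$ stabilises $\langle x_1,\cdot\rangle\in(\mathfrak g^\eta)^*$. So the minimum in Theorem A(1) is $\dim\mathfrak g^\eta+\operatorname{ind}\mathfrak g^\eta$. This gives $\operatorname{ind}\mathfrak g^\eta=l$.

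## 5. The singular set: proof of Theorem A(2)

By Theorem A(1), $\operatorname{ind}\tilde{\mathfrak g}=l+r$. Passing to lowest terms in $u$ gives
$$\dim\tilde{\mathfrak g}^x\le\dim\mathfrak g^{x_0}+\dim\mathfrak g_0^{x_0}.\tag{3}$$

Let $Y$ be an irreducible component of the set of non-regular elements of $V$. Let $Y_0\subset\mathfrak g_0$ be the closure of its image, and let $\eta\in Y_0$ be general.

Suppose that $\operatorname{codim}Y\le2$. By (F1), $\eta$ is regular in $\mathfrak g_0$. Theorem A(1) then gives $Y\cap V_\eta\ne V_\eta$. By (3), $\eta$ is not regular in $\mathfrak g$, so $Y_0\ne\mathfrak g_0$ by (F2). Therefore
$$\operatorname{codim}_{\mathfrak g_0}Y_0=1,\qquad \operatorname{codim}_{V_\eta}(Y\cap V_\eta)=1. \tag{4}$$
In particular, we recover the codim-2 property for every $\vartheta$. We now assume the hypothesis of Theorem A(2) and derive a contradiction from (4).

**Step 1: the centraliser of $\eta$.** Let $\mathfrak t_0$ be a Cartan subalgebra of $\mathfrak g_0$. Its centraliser $\mathfrak t$ is a $\vartheta$-stable Cartan subalgebra of $\mathfrak g$, with $\mathfrak t^\vartheta=\mathfrak t_0$. Choose a $\vartheta$-stable system of positive roots.

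The divisor $Y_0$ is $G_0$-stable, so it is defined by an invariant polynomial. The hypersurface $Y_0\cap\mathfrak t_0$ consists of non-regular elements of $\mathfrak g$. It is therefore a union of hyperplanes $\ker\alpha|_{\mathfrak t_0}$, where $\alpha$ runs over some roots. We may assume that the semisimple part $s$ of $\eta$ is a general point of one of these hyperplanes.

Write $\mathfrak g^s=\mathfrak z\oplus\mathfrak f$, with $\mathfrak z$ the centre and $\mathfrak f$ semisimple. All roots of $\mathfrak f$ have proportional restrictions to $\mathfrak t_0$. Distinct $\vartheta$-orbits of simple roots have linearly independent restrictions. So $\vartheta$ is transitive on the simple roots of $\mathfrak f$, and $\mathfrak f$ has type $kA_1$ or $kA_2$ for some $k$.

In the second case, a power of $\vartheta$ interchanges two roots whose sum is a root. A diagram automorphism of an irreducible root system can do this only in type $A$ of even rank, which is excluded.

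Thus $\mathfrak f=\mathfrak{sl}_2^{\oplus k}$, and $\vartheta$ permutes the factors cyclically. If the nilpotent part of $\eta$ were non-zero, it would be non-zero in every factor, and $\eta$ would be regular in $\mathfrak g$. Hence $\eta=s$. As $\eta$ is regular in $\mathfrak g_0$, the algebra $\mathfrak f^\vartheta$ is a one-dimensional toral subalgebra.

**Step 2: reduction to $\mathfrak f$.** Let $V'\subset V_\eta$ consist of the elements with coefficients in $\mathfrak g^s$. Since $\operatorname{ad}s$ is invertible on $[\mathfrak g,s]$, the action map
$$\exp(\operatorname{ad}\mathfrak g_{(\infty)})\times V'\to V_\eta$$
is smooth. It is also surjective, because the $[\mathfrak g,s]$-components can be removed degree by degree. By (4), $Y\cap V'$ has codimension one in $V'$.

For $x\in V'$ we have $\tilde{\mathfrak g}^x=\tilde{\mathfrak z}\oplus\tilde{\mathfrak f}^{x'}$, where $x'$ is the $\mathfrak f$-component of $x$. Here $\dim\tilde{\mathfrak z}=(l-k)+(r-1)$.

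**Step 3: rank one.** Put $\tau=u^{m/k}$, and let $e,h,f$ be a standard basis of the first factor of $\mathfrak f$, with $h\in\mathfrak t$. Projection to this factor identifies $L_{\ge0}\cap\mathfrak f[u]$ with the free $\Bbbk[\tau]$-module $\mathfrak p'$ on
$$h,\qquad E_+=eu^p,\qquad E_-=fu^q,$$
for some $p,q>0$ with $p+q=m/k$. Its positive part $\mathfrak n'$ has basis $E_+,E_-,\tau h$.

Write $x'\equiv\alpha E_++\beta E_-+\gamma\tau h$ modulo $\tau\mathfrak n'$. Modulo $\tau\mathfrak n'$ we have
$$[h,x']\equiv2\alpha E_+-2\beta E_-,\qquad [E_+,x']\equiv\beta\tau h,\qquad [E_-,x']\equiv-\alpha\tau h .$$
Suppose that $(\alpha,\beta)\ne(0,0)$. Then $\mathfrak n'/([\mathfrak p',x']+t\mathfrak n')$ is a cyclic module over $\Bbbk[\tau]/(\tau^k)$. So $\dim\tilde{\mathfrak f}^{x'}\le k+1$, and $x$ is regular.

Thus $Y\cap V'\subset\{\alpha=\beta=0\}$, which contradicts Step 2. This proves the codim-3 property. Sharpness is shown in Example 5.2.

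We next recover Yakimova's generators in our coordinates.

**Proposition 5.1** (cf. [Y, Theorems 4.5 and 4.6]). *For every $\vartheta$,*
$$S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}=\Bbbk[F_1,\dots,F_r,P_1,\dots,P_l],\qquad \mathcal Z_\infty^{\mathfrak g_0}=\Bbbk[F_1,\dots,F_r,P_{r+1},\dots,P_l].$$
*The differentials of the $F_k$ and $P_j$ are independent exactly at the regular elements of $V$.*

*Proof.* We use [P2, Theorem 1.2], which says the following. Let $\mathfrak q$ have the codim-2 property. Suppose that $\operatorname{ind}\mathfrak q$ algebraically independent homogeneous invariants have degree sum $\frac12(\dim\mathfrak q+\operatorname{ind}\mathfrak q)$. Then they generate $S(\mathfrak q)^{\mathfrak q}$, and their differentials are independent exactly on the regular set.

Our degree sum is $(n_0+r)+(n+l)$, as required. Let $\eta\in\mathfrak g_0$ be regular semisimple in $\mathfrak g$. For $y\in V_0$ we have $d_\eta P_j(y)=d_\eta H_j(y(1))$. So the $d_\eta P_j$ are independent on $V_0$. The $d_\eta F_k$ vanish on $V_0$ and are independent. Hence the cited theorem applies.

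The algebra $\mathcal Z_\infty^{\mathfrak g_0}$ consists of the $\tilde{\mathfrak g}$-invariants that do not depend on $x_m$. The $F_k$ and the $P_j$ with $j>r$ do not depend on $x_m$. The $x_m$-gradients of $P_1,\dots,P_r$ are independent at $\eta$. The second formula now follows from the chain rule. ∎

**Example 5.2.** Let $\vartheta$ be the outer automorphism of $\mathfrak{sl}_3$ with Kac labels $(1,1)$. Then $m=6$ and $\dim\mathfrak g_0=1$. The space $\mathfrak g_{-1}$ has coordinates $\alpha,\beta$ of $\mathfrak g_0$-weights $\nu$ and $-2\nu$.

The cubic invariant $H_2$ has $\rho_2=3$. On $V_0$ we get $P_2=H_2(x_1)$, which is a multiple of $\alpha^2\beta$. So $dP_2$ is proportional to $dF_1$ along $\{x_0=0,\ \alpha=0\}$. By Proposition 5.1, this subspace of codimension two is singular. This completes the proof of Theorem A(2). ∎

## 6. Freeness: proof of Theorem A(3)

Let $\mathcal N\subset V$ be the zero set of all the $C_{j,i}$. It consists of the $x$ for which $x(u)$ is nilpotent. For $x\in\mathcal N$, both $x_0$ and $x_m$ are nilpotent.

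Fix a triangular decomposition $\mathfrak g_0=\mathfrak u_0^-\oplus\mathfrak t_0\oplus\mathfrak u_0^+$, and put
$$W=\{x\in V:\ x_0\in\mathfrak t_0\oplus\mathfrak u_0^+,\ \ x_m\in\mathfrak t_0\oplus\mathfrak u_0^-\}.$$

**Proposition 6.1.** $\dim(\mathcal N\cap W)\le n$.

*Proof.* Let $Y$ be an irreducible component of $\mathcal N\cap W$. Let $\mathbb F=\Bbbk(Y)$, and let $x\in V(\mathbb F)$ be the generic point. By nilpotency, $x_0\in\mathfrak u_0^+(\mathbb F)$ and $x_m\in\mathfrak u_0^-(\mathbb F)$. Hence $x$ can be recovered linearly from $x(1)$, and the coordinates of $x(1)$ generate $\mathbb F$.

Take $D,D'\in\operatorname{Der}_\Bbbk\mathbb F$. Extend them to $E=\mathbb F(u)$ by $Du=D'u=0$. The nilpotent element $x\in\mathfrak g(E)$ is isospectral. It lies in a Borel subalgebra defined over $E$, because the split unipotent group that it generates fixes an $E$-point of $G/B$ [Bo, Proposition 15.2].

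Apply Lemma 3.1(b) to the localisations of $\mathbb F[u]$ at all maximal ideals. This gives $\omega(x)\in\mathbb F[u]$. Since $x(\zeta u)=\vartheta^{-1}x(u)$ and $\vartheta$ preserves the Killing form, we have $\omega(x)\in\mathbb F[t]$.

Each of $\mathfrak u_0^\pm$ lies in a Borel subalgebra of $\mathfrak g$. So $\omega(x_0)=\omega(x_m)=0$ by Lemma 3.1(a). The derivations preserve the maximal ideals at $u=0,1,\infty$, so we may use the last claim of Lemma 3.1(b) at these points.

- At $u=0$, the value of $\omega(x)$ is $\omega(x_0)=0$.
- At $u=\infty$, the element $t^{-1}x$ has no pole and has value $x_m$. So $t^{-1}\omega(x)=\omega(t^{-1}x)$ vanishes there.

It follows that $\omega(x)=0$. Evaluating at $u=1$ gives $\omega(x(1))=0$.

This holds for all $D,D'$. So the vectors $Dx(1)$, for $D\in\operatorname{Der}_\Bbbk\mathbb F$, form an isotropic subspace of the symplectic space $[\mathfrak g(\mathbb F),x(1)]$. That space has dimension at most $2n$. The subspace has dimension $\dim Y$, because the coordinates of $x(1)$ generate $\mathbb F$. Hence $\dim Y\le n$. ∎

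**Theorem 6.2.** *The polynomials $C_{j,i}$ with $0\le i\le md_j$ and $i\equiv\rho_j\pmod m$ form a regular sequence in $\Bbbk[V]$.*

*Proof.* Every component of the cone $\mathcal N$ contains $0$, and $W$ is a linear subspace of codimension $2n_0$. So Proposition 6.1 gives $\dim\mathcal N\le n+2n_0$. Since $\dim V=2n+l+2n_0+r$, we get $\operatorname{codim}\mathcal N\ge n+l+r$.

By (F2), the number of polynomials is $\sum d_j+r=n+l+r$. Now apply (F3). ∎

For $m=1$, this is the theorem of Charbonnel and Moreau that the nilpotent bicone is a complete intersection [CM2].

The polynomials $C_{1,0},\dots,C_{r,0}$ vanish simultaneously exactly when $x_0$ is nilpotent. The same is true of $F_1,\dots,F_r$. So we may replace the first list by the second in Theorem 6.2. By (F3), both generating sets in Proposition 5.1 are regular sequences in $\Bbbk[V]$.

The second generating set does not involve $x_m$, so it is also a regular sequence in $S(\mathfrak g_{(\infty)})$. This proves both freeness statements for symmetric algebras.

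By symmetrisation, the associated graded algebra of the centre of $U(\tilde{\mathfrak g})$ is $S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}$. A homogeneous basis of $S(\tilde{\mathfrak g})$ over this ring therefore lifts to a basis of $U(\tilde{\mathfrak g})$ over its centre. This proves Theorem A(3). ∎

*Remarks.* (a) One cannot replace $\mathcal Z_\infty^{\mathfrak g_0}$ by $\mathcal Z_\infty$ in Theorem A(3). By [Y, Proposition 4.7], $\mathcal Z_\infty$ is freely generated by a basis of $\mathfrak g_0$ and the $P_j$ with $j>r$. For an outer involution, these $P_j$ vanish on $V_0$, so the generators do not form a regular sequence.

(b) Theorem A applies to every twisted Takiff algebra $L_{\ge0}/L_{>km}$. This algebra is $\tilde{\mathfrak g}$ for a suitable automorphism of $\mathfrak g^{\oplus k}$ [P3, §3].

## 7. Proof of Theorem C

Identify $\mathfrak g^*$ with $X=L_0\oplus\dots\oplus L_{m-1}\subset V$ by $x\mapsto x(1)$. Put $S=S(\mathfrak g)=\Bbbk[X]$. The restriction $h_{j,i}=C_{j,i}|_X$ is the component of weight $i$ of $H_j$.

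All the $h_{j,i}$ lie in $\mathscr Z$, and the top component of each $H_j$ lies in $\mathcal Z_0$ [PY3]. By Corollary B, $\mathcal Z_0\subset\mathscr Z$ and $\operatorname{trdeg}\mathcal Z_0\le l$. Every Poisson-commutative subalgebra of $S^{\mathfrak g_0}$ has transcendence degree at most $b$ [MY, Proposition 1.1].

### Part (1)

The subspace $W\cap X$ has codimension $n_0$ in $X$. Proposition 6.1 gives $\dim(\mathcal N\cap X)\le n+n_0$, that is,
$$\operatorname{codim}_X(\mathcal N\cap X)\ge b. \tag{5}$$

Let $\mathcal B$ be a graded Noether normalisation of the algebra generated by the $h_{j,i}$. It has at most $b$ generators, and their zero set is $\mathcal N\cap X$. By (5) and (F3), it has exactly $b$ generators and $S$ is free over $\mathcal B$.

Let $A$ be the algebraic closure of $\mathcal B$ in $S$. It is a submodule of finite rank in a free $\mathcal B$-module, so it is finite over $\mathcal B$.

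A derivation of $S$ that kills $\mathcal B$ also kills $A$. Apply this successively to the brackets with elements of $\mathfrak g_0$, of $\mathcal B$ and of $A$. It follows that $A$ is a Poisson-commutative subalgebra of $S^{\mathfrak g_0}$. By the bound on transcendence degree, $A$ contains every such subalgebra that contains $\mathcal B$. This proves (1).

### Part (2)

Replace each member of a g.g.s. by the $\vartheta$-eigencomponent containing its top component. This gives algebraically independent invariants of the same degrees, hence another g.g.s. So we may assume that $H_1,\dots,H_l$ is a g.g.s.

Let $h_j^\bullet=h_{j,e_j}$ be the top component of $H_j$. We have $e_j>0$, since otherwise the differentials of $H_j$ would span a non-zero ideal of $\mathfrak g$ inside $\mathfrak g_0$. Let $\Phi:X\to\mathbb A^N$ have the components
$$F_1,\dots,F_r\qquad\text{and}\qquad h_{j,i}\quad(0<i\le e_j,\ \ i\equiv\rho_j \bmod m).$$

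**Lemma 7.1.** *Outside a closed subset of codimension at least two, $\Phi$ is smooth at every point where $dh_1^\bullet,\dots,dh_l^\bullet$ are independent.*

*Proof.* Consider the following conditions on $x\in X$:

(α) $x(c)$ is regular in $\mathfrak g$ for all $c\in\Bbbk^\times$;

(β) $x_0$ is regular in $\mathfrak g_0$, and $d_xP_1,\dots,d_xP_l$ are independent on $V_0$.

For each $c\ne0$, the map $x\mapsto x(c)$ is an isomorphism $X\to\mathfrak g$. So by (F1), condition (α) fails only in codimension at least two.

Condition (β) makes sense on all of $V$, and we claim that it holds at every regular $x\in V$. The $d_xF_k$ are independent by Proposition 5.1, so $x_0$ is regular. Suppose that $\sum c_jd_xP_j$ vanishes on $V_0$. Then it is a linear form on $V/V_0=\mathfrak g_0$, and it kills $[\mathfrak g_0,x_0]$ by invariance. So it is a combination of the $d_xF_k$, and Proposition 5.1 forces all $c_j=0$. This proves the claim.

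Hence (β) fails only in codimension at least two in $V$. It does not depend on $x_m$, because $\rho_j\le m$. So the same is true in $X$.

Now let $x$ satisfy (α) and (β), and assume that the $d_xh_j^\bullet$ are independent. We define vector bundles on the projective $t$-line by giving their sections over the two standard charts:

| bundle | over $t\ne\infty$ | over $t\ne0$ |
|---|---|---|
| $\mathcal E_k$ | $L_{\ge1}$ | $L_{\le k}$ |
| $\mathcal C_j$ | $u^{\rho_j}\Bbbk[t]$ | $u^{e_j}\Bbbk[t^{-1}]$ |

Then $H^1(\mathcal E_0)=0$ and $H^0(\mathcal E_{m-1})=X\cap V_0$. There is a complex
$$\mathcal E_0\xrightarrow{\ \operatorname{ad}x\ }\mathcal E_{m-1}\xrightarrow{\ \delta\ }\bigoplus_j\mathcal C_j,\qquad \delta(y)=\big(d_{x(u)}H_j(y(u))\big)_j .$$
The map $\delta$ is defined at infinity because $L_{\le m-1}=X\otimes\Bbbk[t^{-1}]$ and $\delta(y)_j=\sum_{i\le e_j}d_xh_{j,i}(y)u^i$ for $y\in X$.

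The map $\delta$ is surjective on every fibre. At $t=0$ this is (β). At $t=\infty$ it is the independence of the $d_xh_j^\bullet$. At the other points it follows from (α) and (F1).

By (α), the map $\mathcal E_0\to\ker\delta$ has torsion cokernel. Hence $H^1(\ker\delta)=0$, and $\delta$ is surjective on global sections. This says that the components $h_{j,i}$ of $\Phi$ have independent differentials on $X\cap V_0$. The $d_xF_k$ vanish on this subspace and are independent. So $d_x\Phi$ is surjective. ∎

By the lemma, the components of $\Phi$ are algebraically independent, so $N\le b$. Their zero set is $\mathcal N\cap X$, so (5) gives $N=b$. Write them as $h_1^\bullet,\dots,h_l^\bullet,y_1,\dots,y_{b-l}$, and put $\mathcal B'=\Bbbk[h^\bullet,y]$.

As in part (1), $S$ is free over $\mathcal B'$ and $A$ is finite over $\mathcal B'$. Moreover $A=S\cap\operatorname{Frac}A$, so $A$ is normal. Also, $A$ is the intersection of the rings $S_{\mathfrak P}\cap\operatorname{Frac}A$, where $\mathfrak P$ runs over the height-one primes of $S$. A defining family of discrete valuations of a Krull domain contains all its essential valuations [Ma, Theorem 12.3]. So every height-one prime $\mathfrak q$ of $A$ equals $A\cap\mathfrak P$ for some such $\mathfrak P$.

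By generic smoothness, some non-zero $\Delta\in\Bbbk[h^\bullet]$ vanishes wherever the $dh_j^\bullet$ are dependent. Suppose that $\Delta\notin\mathfrak q$. By Lemma 7.1, $\Phi$ is smooth at $\mathfrak P$. So a generator of the height-one prime $\mathfrak q\cap\mathcal B'$ has order one along $\mathfrak P$, and hence along $\mathfrak q$.

Thus $A[\Delta^{-1}]$ is unramified in codimension one over $\mathcal B'[\Delta^{-1}]$. By Zariski–Nagata purity, it defines a finite étale cover of $U\times\mathbb A^{b-l}$, where $U=\{\Delta\ne0\}\subset\mathbb A^l$.

In characteristic zero, every such cover is pulled back from $U$. So $A[\Delta^{-1}]=A'[y]$, with $A'$ finite étale over $\Bbbk[U]$. Let $A_0$ be the integral closure of $\Bbbk[h^\bullet]$ in $A'$. The rings $A_0[y]$ and $A$ are normal, are finite over $\mathcal B'$, and have the same fraction field. Hence $A=A_0[y]$.

The algebra $\mathcal Z_0$ is a joint kernel of derivations, so it is algebraically closed in $S$. This gives $A_0\subset\mathcal Z_0$. Conversely, $\mathcal Z_0\subset A_0[y]$ has transcendence degree at most $l$, so it is algebraic over $A_0$. Hence $\mathcal Z_0=A_0$, and
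$$A=\mathcal Z_0[y_1,\dots,y_{b-l}]\subset\tilde{\mathscr Z}\subset A .$$
This proves (2).

### Part (3)

Let $\mathfrak g_0$ be abelian. Then $\mathfrak g_0\subset\mathcal Z_\infty\subset\mathscr Z$ by [Y, Corollary 2.2]. So $\mathscr Z=\tilde{\mathscr Z}$, and every Poisson-commutative algebra containing $\mathscr Z$ lies in $S^{\mathfrak g_0}$. An abelian subalgebra contains no non-zero ideal of $\mathfrak g$. By part (2), it remains to show that $\vartheta$ admits a g.g.s.

This property passes to direct sums. It also passes from an automorphism of a simple algebra $\mathfrak h$ to its composition with a cyclic permutation of $\mathfrak h^{\oplus k}$ [PY3, Lemma 8.1]. So we may assume that $\mathfrak g$ is simple.

All Kac labels of $\vartheta$ are then non-zero. Let $\vartheta'$, of order $m'$, have all labels equal to $1$. By [PY4], the automorphisms $\vartheta$ and $\vartheta'$ define the same bracket $[\,,]_0$. The degree-one eigenspace of $\vartheta'$ contains a regular nilpotent element (see the proof of [Y, Theorem 3.10]). Every automorphism with this property admits a g.g.s. [PY4].

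Let $\varphi_s$ and $\varphi'_s$ act by $s^i$ in weight $i$ for the two gradings. Both $\varphi_{s^{m'}}$ and $\varphi'_{s^m}$ are isomorphisms $\mathfrak g_{(s^{mm'})}\to\mathfrak g$. They differ by a connected family of automorphisms of $\mathfrak g$ through the identity, hence by inner automorphisms. Therefore
$$\varphi_{s^{m'}}^{-1}H=(\varphi'_{s^m})^{-1}H\qquad\text{for all }H\in S(\mathfrak g)^{\mathfrak g}.$$
So each invariant has the same top component for both gradings, and a g.g.s. for $\vartheta'$ is a g.g.s. for $\vartheta$. ∎
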